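\documentclass[leqno,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{label=(\alph*)}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\OO{\mathcal{O}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Stab}{Stab}

\begin{document}

\title[A Torelli theorem for quiver varieties]{A Torelli theorem for quiver varieties:\\ strata, walls, and local class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the isomorphism problem for affine quiver varieties, and solve it in two general situations:
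\begin{enumerate}
\item If the dimension vector satisfies a weighted form of $4$-connectivity, then the singularity at the origin determines the graph and the dimension vector, up to moving loops among vertices of dimension one. For a fixed wild graph, this covers a density one set of dimension vectors of simple modules.
\item A Nakajima variety of finite or affine type, with sufficiently regular weight and all vertex dimensions at least two, determines its framed graph and dimension vector.
\end{enumerate}
Isomorphisms need not respect Poisson structures or gradings. The proof reconstructs the root lattice from the strata of the variety, its local class groups, and walls for King stability.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

A point of a quiver variety is a semisimple module, and the singularity there is governed by the pairings between the dimension vectors of its summands. We show that this dependence can usually be reversed.

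\section{Introduction}

\subsection*{Overview}
Let $Q$ be a finite graph with vertex set $I$, with $g_i$ loops at $i$, and with $a_{ij}$ edges between distinct vertices $i,j$. We equip $\Z^I$ with the symmetric pairing
\[
(e_i,e_i)=2g_i-2,\qquad (e_i,e_j)=a_{ij},
\]
and put $p(\alpha)=\frac12\alpha^2+1$. For $\alpha\in\N^I$, the \emph{quiver variety} $X(Q,\alpha)$ parameterizes semisimple modules of dimension vector $\alpha$ over the preprojective algebra of $Q$. These varieties include the Kleinian singularities, the nilpotent orbit closures of type A, and Nakajima's varieties $\mathfrak M_0(v,w)$ \cite{Nak}. They are also the local models for moduli spaces of sheaves on K3 surfaces, of Higgs bundles, and of local systems on curves \cite{AS,Da}.

Let $\Sigma(Q)$ be the set of dimension vectors of simple modules. Crawley-Boevey showed that every quiver variety is a product of symmetric powers of varieties $X(Q,\alpha)$ with $\alpha\in\Sigma(Q)$ \cite{CB2}. We therefore use the word \emph{pair} for $(Q,\alpha)$ with $\alpha\in\Sigma(Q)$ and all $\alpha_i>0$. A vertex is \emph{thin} if $\alpha_i=1$, and \emph{thick} otherwise.

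A loop at a thin vertex only contributes a factor $\C^2$. Accordingly, two pairs are \emph{equivalent} if there is a bijection between their vertices that preserves the $\alpha_i$, the $a_{ij}$, the number of loops at each thick vertex, and the total number of loops. Equivalent pairs have isomorphic quiver varieties. The \emph{isomorphism problem} asks when the converse holds.

\subsection*{Highly connected dimension vectors}
The converse can fail when two thin vertices disconnect $Q$; see Section \ref{sec:examples}. Our first result says that it holds once the pair is sufficiently connected. Write $|\beta|=\sum_i\beta_i$.

\begin{Def}
A pair $(Q,\alpha)$ is \emph{$4$-connected} if $\alpha-\beta\in\Sigma(Q)$ for all $0\le\beta\le\alpha$ with $|\beta|\le3$.
\end{Def}

\begin{Thm}\label{thm:main}
Let $(Q,\alpha)$ be a $4$-connected pair, and let $(Q',\alpha')$ be any pair. If the complete local rings of $X(Q,\alpha)$ and $X(Q',\alpha')$ at the origin are isomorphic as $\C$-algebras, then the two pairs are equivalent.
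\end{Thm}

The hypothesis is easy to check, and it almost always holds. Set
\[
m_i=\max\bigl(\{1\}\cup\{(e_i,e_j):j\in I\}\bigr).
\]

\begin{Cor}\label{cor:generic}
Let $Q$ be connected, and neither Dynkin nor extended Dynkin. Theorem \ref{thm:main} applies whenever $\alpha_i\ge5$ and $(\alpha,e_i)\ge3m_i+3$ for all $i$. In particular, it applies to a proportion $1-O(1/R)$ of the vectors $\alpha\in\Sigma(Q)$ with $|\alpha|\le R$.
\end{Cor}

\subsection*{Nakajima varieties}
Let $Q$ be a graph without loops, and let $v,w\in\N^I$. Form $Q^w$ by adding a vertex $\infty$ joined to each $i$ by $w_i$ edges. Then $\mathfrak M_0(v,w)=X(Q^w,v+e_\infty)$, see \cite{CB1}. The associated weight has coordinates
\[
\mu_i=w_i+(v,e_i).
\]
Such pairs are rarely $4$-connected when $Q$ is of finite or affine type, because $v$ would have to lie in $\Sigma(Q)$. They need a separate argument.

\begin{Thm}\label{thm:framed}
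Put $b_i=\sum_{j\ne i}a_{ij}+2m_i+3$. Assume that $v_i\ge2$ and $\mu_i\ge b_i$ for all $i$, and that one of the following holds:
\begin{enumerate}
\item\label{tame} $Q$ is a Dynkin or extended Dynkin graph (so that $b_i\le9$);
\item\label{largew} $w_i\ge b_i$ for all $i$.
\end{enumerate}
Let $(Q',\alpha')$ be any pair. If the complete local rings of $\mathfrak M_0(v,w)$ and $X(Q',\alpha')$ at the origin are isomorphic as $\C$-algebras, then $(Q',\alpha')\cong(Q^w,v+e_\infty)$.
\end{Thm}

The assumption $v_i\ge2$ cannot be dropped, by Example \ref{ex:twist}.

\subsection*{Singularities of moduli spaces}
Theorem \ref{thm:main} applies to most singular points of moduli spaces on K3 surfaces at which all stable summands have positive square. At such a point, the singularity alone determines the multiplicities of the summands and the dimensions of the extension groups between distinct summands. Corollary \ref{cor:K3} gives the precise statement.

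\subsection*{What remains open}
We do not obtain a classification of all quiver varieties. Our hypotheses force the singular locus to have codimension at least eight, and the proof uses this. In particular, we say nothing about varieties with singularities in codimension two.

\subsection*{Outline of the proof}
An isomorphism $X(Q,\alpha)\cong X(Q',\alpha')$ matches strata, and so it matches decompositions of $\alpha$ with decompositions of $\alpha'$. The codimension of a stratum is a sum of pairings between the parts. The rank of the local class group counts the parts. These two invariants suffice to recognize the decompositions in which at most three vertices are split off from $\alpha$. This attaches to each vertex $i$ of $Q$ a vector $x_i\in\Sigma(Q')$, with $(x_i,x_j)=a_{ij}$ for $i\neq j$.

It remains to prove that $\sum\alpha_ix_i=\alpha'$. The class group is the lattice of King stability parameters, and the isomorphism sends the wall $e_i^\perp$ to $x_i^\perp$. This gives the relation up to an overall scalar and the signs of its terms. The signs are fixed by the wall $(e_i+e_j)^\perp$, which exists when $i$ and $j$ are adjacent.

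\subsection*{Relation to previous work}
When all vertices are thin, $X(Q,\alpha)$ is hypertoric. Hypertoric varieties were classified equivariantly by Arbo and Proudfoot \cite{AP}, and as conical symplectic varieties by Nagaoka \cite{Nag}. For graphs the resulting invariant is the cycle matroid, so Whitney's theorem \cite{Wh} applies. Theorem \ref{thm:main} is a non-abelian relative of Whitney's result that a $3$-connected graph is determined by its matroid.

We rely on the foundational work of Crawley-Boevey \cite{CB1,CB3}, and on the description of symplectic leaves by Bellamy and Schedler \cite{BS}. For framed quiver varieties, Bellamy, Craw and Schedler \cite{BCS} identify divisor classes on a resolution with stability parameters. Our use of Grothendieck's factoriality theorem follows Kaledin, Lehn and Sorger \cite{KLS} and \cite{BS}. Bayer and Macr\`i \cite{BM} read off the geometry of a wall from the lattice spanned by the Jordan--H\"older factors, using that their moduli spaces have expected dimension. We use the same dimension count in the opposite direction. We are not aware of an earlier reconstruction theorem for quiver varieties that allows general dimension vectors.

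\subsection*{Notation and Convention}
We work over $\C$, and quiver varieties carry their reduced structure. Our pairing is the negative of the usual Cartan pairing. We often identify a vertex $i$ with the vector $e_i$. Inequalities between vectors are componentwise, and $\xi<\alpha$ means $\xi\le\alpha$ and $\xi\ne\alpha$. For $0<\xi<\alpha$ we call
\[
\kappa(\xi)=(\xi,\alpha-\xi)
\]
a \emph{cut} of $\alpha$. We write $c(\alpha)$ for the smallest cut, with $c(\alpha)=\infty$ if $|\alpha|=1$. Finally, $\alpha^\perp=\{\theta\in\Z^I:\theta\cdot\alpha=0\}$, where $\theta\cdot\alpha=\sum\theta_i\alpha_i$.

\section{Review: quiver varieties, strata, local models}

Fix a pair $(Q,\alpha)$. Let $N$ be the zero fiber of the moment map on the space of $\alpha$-dimensional representations of the double of $Q$. Put $\GL(\alpha)=\prod\GL(\alpha_i)$ and $G=\GL(\alpha)/\C^*$. Then $X=X(Q,\alpha)=\Spec\C[N]^G$. Its coordinate ring is generated by traces along non-trivial closed paths \cite{LP}. Both $N$ and $X$ are cones.

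A \emph{type} is an unordered list $\tau=(k_1,\beta_1;\dots;k_r,\beta_r)$ with $k_t>0$, $\beta_t\in\Sigma(Q)$ and $\sum k_t\beta_t=\alpha$, in which no vector with $p(\beta_t)=0$ is repeated. We call the $\beta_t$ its \emph{parts}. The \emph{stratum} $X_\tau$ consists of the modules $\bigoplus M_t^{\oplus k_t}$, where the $M_t$ are pairwise non-isomorphic simple modules of dimension $\beta_t$. If all $k_t=1$, we say that $\tau$ is \emph{multiplicity-free} and write $\tau=[\beta_1,\dots,\beta_r]$. The origin has type $(\alpha_i,e_i)_{i\in I}$.

\begin{Thm}[{\cite[Theorems 1.2, 1.3 and Section 5]{CB1}, \cite[Theorem 1.1 and Section 6]{CB3}}]\label{thm:CB}
A vector $\beta>0$ lies in $\Sigma(Q)$ if and only if $c(\beta)\ge2$. For a pair $(Q,\alpha)$:
\begin{enumerate}
\item $N$ is an integral complete intersection, and $X$ is normal of dimension $2p(\alpha)$. The simple modules form a smooth dense open subset $N^s\subset N$, which is a $G$-torsor over the stratum $X_{[\alpha]}$.
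\item\label{CBdim} Each $X_\tau$ is non-empty and irreducible of dimension $2\sum_tp(\beta_t)$. Its preimage in $N$ has codimension at least $p(\alpha)-\sum_tp(\beta_t)$.
\end{enumerate}
\end{Thm}

In particular, a vector $\beta\in\Sigma(Q)$ has $p(\beta)\ge0$, with equality only if it is a vertex without loops. For a multiplicity-free type we get
\begin{equation}\label{eq:codim}
\tfrac12\operatorname{codim}X_{[\beta_1,\dots,\beta_r]}=\sum_{s<t}(\beta_s,\beta_t)-r+1.
\end{equation}

Given a type $\tau$, let $Q_\tau$ be the graph on $\{1,\dots,r\}$ with Gram matrix $(\beta_s,\beta_t)$. The map $\beta\colon\Z^r\to\Z^I$, $\xi\mapsto\sum\xi_t\beta_t$, preserves pairings and sends $k=(k_t)$ to $\alpha$. Hence $c(k)\ge c(\alpha)$, and $(Q_\tau,k)$ is a pair. We call $X(Q_\tau,k)$ the \emph{local model} at $\tau$.

\begin{Thm}\label{thm:local}
Let $(Q,\alpha)$ be a pair.
\begin{enumerate}
\item\label{intrinsic} Put $X_0=X$, and let $X_{j+1}$ be the reduced singular locus of $X_j$. The strata of $X$ are the connected components of the sets $X_j\setminus X_{j+1}$.
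\item\label{slice} A point $x\in X_\tau$ and the origin of $X(Q_\tau,k)$ have a common \'etale neighborhood. Over it, the two quotient stacks become isomorphic, in a way that identifies the automorphism group of the module $x$ with $\GL(k)$. The stratum of the local model of type $(l_s,\xi_s)_s$ corresponds to points of $X$ of type $(l_s,\beta(\xi_s))_s$.
\end{enumerate}
\end{Thm}

For \ref{intrinsic}, the strata are the symplectic leaves by \cite{BS}, and the leaves of a Poisson variety with finitely many leaves have this description by \cite[Section 3]{BG}. For \ref{slice}, see \cite[Section 4]{CB3}, \cite[Section 3]{BS} and \cite{Da}.

We identify $\alpha^\perp$ with the character group of $G$. For $\theta\in\alpha^\perp$, let $L_\theta$ be the sheaf on $X$ of $\theta$-semi-invariant functions on $N$. Then
\[
M_\theta=\Proj_X\bigoplus_{m\ge0}L_{m\theta}
\]
is King's moduli space of $\theta$-semistable modules \cite{Ki}. It is smooth at stable modules. At a polystable module, its formal neighborhood is that of the local model formed from the stable summands \cite[Section 3]{BS}.

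\section{Cuts and class groups}

We first relate the smallest cut to the singularities of $X$.

\begin{Lem}\label{lem:codim}
If $(Q,\alpha)$ is a pair with $|\alpha|>1$, then the singular locus of $X$ has codimension $2c(\alpha)-2$.
\end{Lem}

\begin{proof}
By Theorem \ref{thm:local}\ref{intrinsic}, the singular locus is the union of the strata of types $\tau\ne[\alpha]$. Given such a type, list its parts with multiplicities as $\gamma_1,\dots,\gamma_n$, so $n\ge2$. Since $p(\gamma_s)\ge0$ and $c(\alpha)\ge2$,
\[
\tfrac12\operatorname{codim}X_\tau\ge p(\alpha)-\sum_sp(\gamma_s)=\tfrac12\sum_s\kappa(\gamma_s)-n+1\ge c(\alpha)-1.
\]

Conversely, a vector $\xi>0$ outside $\Sigma(Q)$ splits as $\xi_1+\xi_2$ with $\xi_1,\xi_2>0$ and $(\xi_1,\xi_2)\le1$. Then $p(\xi)\le p(\xi_1)+p(\xi_2)$. By induction, every $\xi>0$ is a sum of elements of $\Sigma(Q)$ whose values of $p$ add up to at least $p(\xi)$. Apply this to $\xi$ and $\alpha-\xi$, and collect equal parts with $p=0$. The resulting stratum has codimension at most $2\bigl(p(\alpha)-p(\xi)-p(\alpha-\xi)\bigr)=2\kappa(\xi)-2$.
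\end{proof}

\begin{Lem}\label{lem:five}
A $4$-connected pair satisfies $c(\alpha)\ge5$.
\end{Lem}

\begin{proof}
Since $0\notin\Sigma(Q)$, we have $|\alpha|\ge4$. If $|\alpha|=4$, then $(e_i,e_j)\ge2$ whenever $e_i+e_j\le\alpha$, and so $c(\alpha)\ge6$.

Now let $\gamma\in\Sigma(Q)$ with $|\gamma|\ge3$, and write $\gamma=\xi+\eta$ with $\xi,\eta>0$ and $|\eta|\ge2$. As $(\xi,\eta)>0$, some $e_i<\eta$ has $(\xi,e_i)\ge1$. Thus $(\xi,\eta)\ge c(\gamma-e_i)+1$. If $|\alpha|\ge5$, we can apply this three times, starting from $\gamma=\alpha$.
\end{proof}

\begin{Prop}\label{prop:class}
Let $(Q,\alpha)$ be a pair with $c(\alpha)\ge5$.
\begin{enumerate}
\item\label{classglobal} The map $\theta\mapsto L_\theta$ gives isomorphisms $\alpha^\perp\cong\Cl(X)\cong\Cl(\widehat\OO_{X,0})$.
\item\label{classlocal} If $x$ has type $(k_t,\beta_t)_t$, then $\Cl(\widehat\OO_{X,x})\cong k^\perp$, and restriction from $X$ is the map $\theta\mapsto(\theta\cdot\beta_t)_t$.
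\end{enumerate}
\end{Prop}

\begin{proof}
Let $R$ be $\C[X]$ or $\widehat\OO_{X,0}$, and put $N_R=N\times_X\Spec R$. By Lemma \ref{lem:codim} and Theorem \ref{thm:CB}\ref{CBdim}, the complement of $N^s$ in $N$ has codimension at least four. The morphism $N_R\to N$ is regular. Hence $N_R$ is a local complete intersection that is regular in codimension three. It is therefore normal, and it is locally factorial by \cite[Expos\'e XI, Corollaire 3.14]{SGA}.

It follows that $L_\theta$ is the reflexive extension of a line bundle on the smooth locus of $X$. Descent along the torsor $N^s_R$ gives
\[
\Cl(R)=\Pic^G(N_R^s)=\Pic^G(N_R).
\]
Taking the fiber at the origin is a left inverse to $\alpha^\perp\to\Pic^G(N_R)$. We must show that an equivariant line bundle with trivial character at the origin is trivial.

For $R=\C[X]$, this holds because the normal cone $N$ has trivial Picard group and only constant units. For $R=\widehat\OO_{X,0}$, reductivity gives an invariant section that is non-zero at the origin. Its zero locus is closed and invariant, so it has closed image in $\Spec R$. If it were non-empty, it would meet the fiber over the closed point. Every orbit closure in that fiber contains the origin, so this is impossible. This proves \ref{classglobal}.

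For \ref{classlocal}, apply \ref{classglobal} to the local model and use Theorem \ref{thm:local}\ref{slice}. The class of $L_\theta$ at $x$ is the restriction of the character $\theta$ to $\GL(k)$, which is $(\theta\cdot\beta_t)_t$.
\end{proof}

\section{Matching strata}\label{sec:matching}

In this section $(Q,\alpha)$ and $(Q',\alpha')$ are pairs with $c(\alpha)\ge5$. We assume that $X$ and $X'=X(Q',\alpha')$ have isomorphic completions at the origin. By Artin approximation \cite[Corollary 2.6]{Ar}, the two origins have a common \'etale neighborhood $(W,o)$. Objects attached to $X'$ carry a prime.

\begin{Prop}\label{prop:match}
After shrinking $W$ around $o$, the following hold.
\begin{enumerate}
\item\label{matcha} $W$ induces a bijection $\tau\leftrightarrow\tau'$ between the types of $X$ and of $X'$. It preserves dimensions and closure relations of strata. Moreover, $c(\alpha')=c(\alpha)$.
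\item\label{matchb} There is an isomorphism $\Phi\colon\alpha^\perp\to\alpha'^\perp$ such that $L_\theta$ and $L'_{\Phi\theta}$ have isomorphic pull-backs to $W$. Consequently $M_\theta\times_XW\cong M'_{\Phi\theta}\times_{X'}W$.
\item\label{matchc} If $\tau\leftrightarrow\tau'$, then \ref{matcha} and \ref{matchb} also apply to the local models at $\tau$ and $\tau'$. Matched local types map to matched types under $\beta$ and $\beta'$. The isomorphism $k^\perp\to k'^\perp$ is compatible with $\Phi$ under restriction.
\end{enumerate}
In particular, matched types have the same number of parts.
\end{Prop}

\begin{proof}
Stratify $W$ by the connected components of the smooth parts of its iterated singular loci. Shrink $W$ so that $o$ lies in the closure of every stratum. By Theorem \ref{thm:local}\ref{intrinsic}, the strata of $W$ are the components of the preimages of the strata of $X$. The closure of $X_\tau$ is an irreducible cone, so it contains the origin and is analytically irreducible there. Hence exactly one stratum of $W$ lies over $X_\tau$. The same holds for $X'$. Together with Lemma \ref{lem:codim}, this proves \ref{matcha}.

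Proposition \ref{prop:class} identifies both $\alpha^\perp$ and $\alpha'^\perp$ with $\Cl(\widehat\OO_{W,o})$, which defines $\Phi$. Coherent sheaves with isomorphic completions at $o$ are isomorphic near $o$. Applying this to a basis of $\alpha^\perp$, and taking reflexive tensor products, gives \ref{matchb}.

For \ref{matchc}, choose a point of the corresponding stratum of $W$. Theorem \ref{thm:local}\ref{slice} gives a common \'etale neighborhood of the two local models that maps to $W$. Since $c(k)\ge c(\alpha)$, parts \ref{matcha} and \ref{matchb} apply to it. The compatibilities follow from Theorem \ref{thm:local}\ref{slice} and Proposition \ref{prop:class}\ref{classlocal}. Finally, the number of parts of $\tau$ is $1+\operatorname{rk}k^\perp$.
\end{proof}

\subsection*{Recognizing multiplicities}
For the types that we need, the multiplicities can be read off from the number of parts of nearby strata.

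\begin{Lem}\label{lem:free}
A multiplicity-free type with $r\le4$ parts is matched with a multiplicity-free type.
\end{Lem}

\begin{proof}
Passing to local models, we may assume that $Q$ and $Q'$ have $r$ vertices, and that all vertices of $Q$ are thin. Every type of $X$ other than that of the origin has fewer than $r$ parts. So the same is true for $X'$. This has two consequences.
\begin{enumerate}[label=(\roman*)]
\item No thick vertex $i$ of $Q'$ has a loop. Otherwise, in the type of the origin we could replace $(\alpha'_i,e_i)$ by $(1,e_i;\alpha'_i-1,e_i)$.
\item Every cycle of length at least two in $Q'$ has at least two thin vertices. Indeed, the sum $\gamma$ of the vertices of the cycle lies in $\Sigma(Q')$. If at most one of them is thin, then $\gamma$ and the vertices in the support of $\alpha'-\gamma$ are the parts of a type with at least $r$ parts.
\end{enumerate}
Suppose that $Q'$ has a thick vertex, and choose $i$ with $\alpha'_i$ maximal. By (i) and (ii), there are no loops or multiple edges at $i$. The inequality $\kappa'(e_i)\ge5$ says that the dimensions of its neighbors add up to at least $2\alpha'_i+3$. So $i$ has three neighbors, each of dimension at least three. Now all vertices are thick, and (i) and (ii) force $Q'$ to be the Dynkin graph $D_4$. Its pairing is negative definite, so $p(\alpha')\le0$. This is impossible, since $\alpha'\in\Sigma(Q')$ is not a vertex.
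\end{proof}

In particular, a type $[\xi,\alpha-\xi]$ is matched with a type $[\xi',\alpha'-\xi']$. The local class groups there are infinite cyclic. By \eqref{eq:codim} and Proposition \ref{prop:match}\ref{matchc}, there is a sign $\varepsilon$ such that
\begin{equation}\label{eq:two}
\kappa'(\xi')=\kappa(\xi)\qquad\text{and}\qquad \Phi\theta\cdot\xi'=\varepsilon\,\theta\cdot\xi\quad\text{for all }\theta\in\alpha^\perp.
\end{equation}

\begin{Lem}\label{lem:double}
Let $i$ be a vertex without loops such that $\alpha-e_i$ and $\alpha-2e_i$ lie in $\Sigma(Q)$. Then $Q'$ has a vertex $x$ without loops such that
\[
(2,e_i;1,\alpha-2e_i)\leftrightarrow(2,x;1,\alpha'-2x)\qquad\text{and}\qquad[e_i,\alpha-e_i]\leftrightarrow[x,\alpha'-x].
\]
\end{Lem}

\begin{proof}
First consider a pair with two vertices $e,f$ joined by $n$ edges, with no loop at $e$, and with dimension vector $ae+f$. The cut at $e$ is $n-2(a-1)\ge2$. For $1\le m\le j\le a$ we get
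\[
\bigl(me,(j-m)e+f\bigr)=m\bigl(n-2(j-m)\bigr)\ge2.
\]
So the possible parts are $e$ and the vectors $je+f$ with $0\le j\le a$. Hence there are exactly $a+1$ types, each with at most two parts.

The local model at $(2,e_i;1,\alpha-2e_i)$ is the case $a=2$. The matched local model therefore has two vertices $e,f$ and three types, each with at most two parts. Write its dimension vector as $ae+bf$ with $a\ge b$. The vector $e+f$ would give only two types, so $a\ge2$. As in (i) above, no thick vertex has a loop.

Let $n$ be the number of edges between $e$ and $f$. The cut at $e$ is $nb-2a+2\ge5$, so $n\ge3$. If $b\ge2$, then $(1,e+f;a-1,e;b-1,f)$ would be a type with three parts. Thus $b=1$, and counting types gives $a=2$.

So the matched type is $(2,x;1,\alpha'-2x)$ with $p(x)=0$, which means that $x$ is a vertex without loops. The second claim follows by comparing the intermediate strata of the two local models.
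\end{proof}

\subsection*{Pairings and walls}
Types with three parts determine the pairing. They also let us compare the signs in \eqref{eq:two}.

\begin{Lem}\label{lem:triangle}
Let $i,j$ be vertices with $i\ne j$, or with $i=j$ and $g_i>0$. Put $\gamma=\alpha-e_i-e_j$, and assume that $\gamma$, $\gamma+e_i$ and $\gamma+e_j$ lie in $\Sigma(Q)$. Then $[e_i,e_j,\gamma]$ is matched with a type $[x,y,z]$ whose parts can be named so that
\[
[e_i,\alpha-e_i]\leftrightarrow[x,\alpha'-x],\qquad[e_j,\alpha-e_j]\leftrightarrow[y,\alpha'-y],\qquad(x,y)=(e_i,e_j).
\]
If $i\ne j$ and $a_{ij}>0$, there is a single sign $\varepsilon$ with $\Phi\theta\cdot x=\varepsilon\theta_i$ and $\Phi\theta\cdot y=\varepsilon\theta_j$ for all $\theta\in\alpha^\perp$.
\end{Lem}

\begin{proof}
By Lemma \ref{lem:free}, both local models have three thin vertices. Number those of the first one $1,2,3$, corresponding to $e_i,e_j,\gamma$. Since $(e_i,\gamma)\ge2$ and $(e_j,\gamma)\ge2$, splitting off vertex $1$ or vertex $2$ defines a local type with two parts. These are matched with two distinct local types with two parts, each of which splits off one vertex. Number these vertices $1$ and $2$ as well, and let $x,y$ be the corresponding parts. The first two claims follow from Proposition \ref{prop:match}\ref{matchc}.

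By \eqref{eq:codim}, the sum $s$ of the three mutual pairings is the same for both types. By \eqref{eq:two},
\[
(x,y)=\kappa'(x)+\kappa'(y)-s=\kappa(e_i)+\kappa(e_j)-s=(e_i,e_j).
\]

For the last claim we work in the local models. Both class groups are $\{\theta\in\Z^3:\sum\theta_t=0\}$. By \eqref{eq:two}, the isomorphism between them multiplies $\theta_1$ and $\theta_2$ by signs $\varepsilon_1$ and $\varepsilon_2$. By Proposition \ref{prop:match}\ref{matchc}, it suffices to show that $\varepsilon_1=\varepsilon_2$.

If not, then $\theta=(1,-1,0)$ is sent to $\theta'=\pm(1,1,-2)$. No vector $0<\xi<(1,1,1)$ is orthogonal to $\theta'$. So every $\theta'$-semistable module is stable, and $M'_{\theta'}$ is smooth.

On the other hand, since $a_{ij}>0$, there is a $\theta$-stable module of dimension $(1,1,0)$ in which exactly one arrow acts non-trivially. Its direct sum with the one-dimensional module at vertex $3$, on which all arrows act by zero, is a point of $M_\theta$ over the origin. The local model at this point has two thin vertices joined by $\kappa(\gamma)\ge5$ edges. It is singular by Lemma \ref{lem:codim}. This contradicts Proposition \ref{prop:match}\ref{matchb}.
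\end{proof}

\section{Main theorems}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:five}, Section \ref{sec:matching} applies. For each $i\in I$, the type $[e_i,\alpha-e_i]$ is matched with a type $\sigma_i$ of $X'$ with two parts. For $j\ne i$, Lemma \ref{lem:triangle} shows that a part $x_{ij}$ of $\sigma_i$ occurs in the type matched with $[e_i,e_j,\alpha-e_i-e_j]$. This property determines $x_{ij}$, because two of the three parts cannot add up to $\alpha'$. We have
\begin{equation}\label{eq:xij}
(x_{ij},x_{ji})=a_{ij}.
\end{equation}

\medskip\noindent
{\bf Step 1.} We construct a part $x_i$ of $\sigma_i$ such that $x_{ij}=x_i$ for all $j\ne i$, and such that $x_i^2=e_i^2$ if $i$ is thick.

If $i$ is thick and has no loops, let $x_i$ be the vertex given by Lemma \ref{lem:double}. If $x_{ij}$ were $\alpha'-x_i$, then the vertex $x_i$ would be the sum of the other two parts, which is impossible.

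For the other cases we use types $[e_{i_1},e_{i_2},e_{i_3},\gamma]$ with four parts. By Lemma \ref{lem:free}, such a type is matched with some $[y_1,y_2,y_3,y_4]$. In both local models, types are partitions of $\{1,2,3,4\}$. By $4$-connectivity, $\gamma+e_{i_t}\in\Sigma(Q)$, so $(\gamma,e_{i_t})\ge2$. Hence splitting off any one or two of the vertices $1,2,3$ as singletons defines a type of the first local model.

For $t\le3$, let $\pi_t$ be the partition into two blocks that is matched with splitting off $t$. For distinct $t,u\le3$, splitting off both $t$ and $u$ is matched with a partition into three blocks. This refines $\pi_t$ and $\pi_u$, because closure relations are preserved. Let $B_{tu}$ be the block it shares with $\pi_t$. Then:
\begin{enumerate}[label=(\roman*)]
\item $B_{tu}$ and $B_{ut}$ are disjoint, and $|B_{tu}|+|B_{ut}|\le3$;
\item if $\pi_t$ has a block of size one, then $B_{tu}$ is this block for both choices of $u$;
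\item if $i_t\ne i_u$, then $\sum_{s\in B_{tu}}y_s=x_{i_ti_u}$.
\end{enumerate}

Suppose that $i$ is thick and $g_i>0$. Apply Lemma \ref{lem:triangle} with $j=i$. The resulting parts $x,y$ both belong to $\sigma_i$, and $x+y\ne\alpha'$. So $x=y$ and $x^2=e_i^2$. Put $x_i=x$. Given $j\ne i$, take $(i_1,i_2,i_3)=(i,i,j)$. The $y_s$ add up to $x_i$ over each of $B_{12}$ and $B_{21}$. By (i), one of these blocks has size one, say $B_{12}$. Then $B_{13}=B_{12}$ by (ii), and $x_{ij}=x_i$ by (iii).

Suppose that $i$ is thin. Since $\alpha-e_i\in\Sigma(Q)$, the graph $Q\setminus\{i\}$ is non-empty and connected. So it suffices to show that $x_{ij}=x_{il}$ whenever $j,l\ne i$ are adjacent. Take $(i_1,i_2,i_3)=(i,j,l)$, and assume $B_{12}\ne B_{13}$. By (i) and (ii), we can renumber the $y_s$ so that
\[
B_{12}=\{3,4\},\qquad B_{13}=\{1,2\},\qquad B_{21}=\{1\},\qquad B_{31}=\{4\}.
\]
Using \eqref{eq:two} and \eqref{eq:xij}, we find
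\begin{align*}
\sum_{s<t}(y_s,y_t)&=\kappa'(y_1+y_2)+\kappa'(y_1)+\kappa'(y_4)-(y_1,y_3+y_4)-(y_4,y_1+y_2)\\
&=\kappa(e_i)+\kappa(e_j)+\kappa(e_l)-a_{ij}-a_{il}.
\end{align*}
The corresponding sum for $[e_i,e_j,e_l,\gamma]$ is
\[
\kappa(e_i)+\kappa(e_j)+\kappa(e_l)-a_{ij}-a_{il}-a_{jl}.
\]
The two sums agree by \eqref{eq:codim}. So $a_{jl}=0$, a contradiction.

\medskip\noindent
{\bf Step 2.} We show that $\sum_i\alpha_ix_i=\alpha'$.

First we claim that $\sum_i\alpha_ix_i=t\alpha'$ for some $t\in\mathbb Q$. If $|I|=1$, then $\alpha'^\perp\cong\alpha^\perp=0$ and this is clear. Otherwise no coordinate vanishes identically on $\alpha^\perp$, so \eqref{eq:two} defines unique signs $\varepsilon_i$ with $\Phi\theta\cdot x_i=\varepsilon_i\theta_i$. By Step 1 and Lemma \ref{lem:triangle}, adjacent vertices have the same sign. As $Q$ is connected, all signs agree. Hence
\[
\Phi\theta\cdot\sum_i\alpha_ix_i=\pm\,\theta\cdot\alpha=0
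\]
for all $\theta\in\alpha^\perp$. The claim follows, since $\Phi$ is surjective.

Now fix a vertex $i$. Step 1 gives $(\alpha_i-1)x_i^2=(\alpha_i-1)e_i^2$. Together with \eqref{eq:xij} and \eqref{eq:two}, this yields
\[
(x_i,t\alpha'-x_i)=(e_i,\alpha-e_i)=(x_i,\alpha'-x_i).
\]
Since $(x_i,\alpha')=\kappa'(x_i)+x_i^2\ge5-2>0$, we conclude that $t=1$.

\medskip\noindent
{\bf Step 3.} We show that the $x_i$ are the vertices of $Q'$.

Since $\dim X=\dim X'$, we have $\alpha^2=\alpha'^2$. By Step 2, this gives $\sum_i\alpha_i^2(x_i^2-e_i^2)=0$. Only thin vertices contribute, so
\[
\sum_ip(x_i)=\sum_ig_i.
\]
If $x_i=x_j$ with $i\ne j$, then $x_i^2=a_{ij}\ge0$. Thus $(\alpha_i,x_i)_{i\in I}$ is a type of $X'$, and its stratum has dimension $2\sum g_i$. This is the dimension of the stratum through the origin of $X$, and hence of that through the origin of $X'$. The latter lies in the closure of every other stratum, so it is the only stratum of its dimension.

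Therefore $(\alpha_i,x_i)_{i\in I}$ is the type of the origin. The map $i\mapsto x_i$ is then a bijection between the vertex sets, and it is an equivalence of pairs.
\end{proof}

For the remaining proofs we need an identity that goes back to Kac \cite{Kac}. If $\xi_i=t_i\gamma_i$ for all $i$, then expanding both sides gives
\begin{equation}\label{eq:Kac}
(\xi,\gamma-\xi)=\sum_i\gamma_i(\gamma,e_i)\,t_i(1-t_i)+\sum_{i<j}a_{ij}\gamma_i\gamma_j(t_i-t_j)^2.
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:generic}]
Let $\gamma=\alpha-\beta$ with $\beta\ge0$ and $|\beta|\le3$. Then $\gamma_i\ge2$ and $(\gamma,e_i)\ge3$ for all $i$. Let $0<\xi<\gamma$. If $0<\xi_i<\gamma_i$ for some $i$, the first sum in \eqref{eq:Kac} is at least $3/2$. Otherwise the second sum is at least $4$, because $Q$ is connected. Cuts are integers, so $\gamma\in\Sigma(Q)$. Thus $(Q,\alpha)$ is $4$-connected.

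Every element of $\Sigma(Q)$ other than a vertex satisfies $\kappa(e_i)\ge2$ for $i$ in its support. It therefore lies in the cone defined by $\alpha_i\ge0$ and $(\alpha,e_i)\ge0$ for all $i$. By the assumption on $Q$, a Perron--Frobenius eigenvector satisfies all these inequalities strictly. The lattice points of the cone that fail our inequalities lie within bounded distance of finitely many hyperplanes. This gives the estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:framed}]
For $0\le u\le v$, put $\alpha_u=u+e_\infty$ and $\nu_i(u)=w_i+(u,e_i)$. We will remove the vertices from $v$ one at a time, keeping track of the matching.

\medskip\noindent
{\bf Step 1.} There is a sequence $v=u^0,u^1,\dots,u^n=0$, in which each term is obtained from the previous one by subtracting a vertex, such that every term $u$ satisfies
\begin{equation}\label{eq:path}
c(\alpha_u)\ge5,\qquad\text{and}\qquad\alpha_{u-\beta}\in\Sigma(Q^w)\ \text{ for }0\le\beta\le u,\ |\beta|\le2.
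\end{equation}

Every cut of $\alpha_u$ has the form $(\xi,\alpha_u-\xi)$ with $0<\xi\le u$. In case \ref{tame} we have $\xi^2\le0$, so this cut is at least $\sum_i\xi_i\nu_i(u)$. In case \ref{largew}, apply \eqref{eq:Kac} on the support of $\alpha_u$, with $t_\infty=0$. It shows that the cut is at least
\[
\sum_i\xi_i\bigl((1-t_i)\nu_i(u)+t_iw_i\bigr).
\]
Subtracting $\beta$ with $|\beta|\le2$ lowers $\nu_i$ by at most $2m_i$. So in both cases, \eqref{eq:path} holds as soon as $\nu_i(u)\ge2m_i+3$ for all $i$ with $u_i>0$.

In case \ref{tame}, choose a real vector $\eta$ with positive entries and with $(\eta,e_i)\le0$ for all $i\in I$. In case \ref{largew}, put $\eta=v$. For $t\ge0$, let $y(t)$ be the componentwise maximum of $v-t\eta$ and $0$. Whenever $y_i(t)>0$, we have
\[
\nu_i(y(t))\ge\mu_i-t(\eta,e_i)\ge b_i.
\]
Here we use that, in case \ref{largew}, $t<1$ and the middle term equals $(1-t)\mu_i+tw_i$.

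Round $y(t)$ down. When several coordinates drop at the same time, lower them one by one. This gives a sequence from $v$ to $0$. Each term $u$ satisfies $y_j(t)-1\le u_j\le y_j(t)$ for all $j$, for some $t$. If $u_i>0$, then $\nu_i(u)\ge b_i-\sum_{j\ne i}a_{ij}=2m_i+3$, as required.

\medskip\noindent
{\bf Step 2.} In particular, $(Q^w,\alpha_v)$ is a pair with $c(\alpha_v)\ge5$. Since $v_i\ge2$, Lemma \ref{lem:double} gives vertices $x_i$ of $Q'$ without loops such that $[e_i,\alpha_v-e_i]\leftrightarrow[x_i,\alpha'-x_i]$. A vertex is not a sum of two parts. So Lemma \ref{lem:triangle} matches $[e_i,e_j,\alpha_v-e_i-e_j]$ with $[x_i,x_j,\alpha'-x_i-x_j]$ for $i\ne j$. Together with \eqref{eq:two}, we obtain
\begin{equation}\label{eq:gram}
(x_i,x_j)=(e_i,e_j),\qquad(x_i,\alpha')=\mu_i\qquad\text{for all }i,j\in I.
\end{equation}

Put $\alpha'_u=\alpha'-\sum_i(v_i-u_i)x_i$. Adding one-dimensional modules at vertices without loops does not change traces along non-trivial paths. It therefore defines closed embeddings of quiver varieties, which send strata to strata. We claim that every term $u$ of the sequence has the following properties:
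\begin{enumerate}[label=(\roman*)]
\item $\alpha'_u\in\Sigma(Q')$, and the subvarieties $X(Q^w,\alpha_u)$ and $X(Q',\alpha'_u)$ have the same preimage in $W$;
\item the induced matching satisfies $[e_j,\alpha_u-e_j]\leftrightarrow[x_j,\alpha'_u-x_j]$ whenever $u_j>0$.
\end{enumerate}
This holds for $u=v$. Assume it for $u$, and let $u-e_i$ be the next term. Taking closures of the strata in (ii) for $j=i$ gives (i) for $u-e_i$.

By \eqref{eq:path}, Section \ref{sec:matching} applies to $\alpha_u$ and $\alpha'_u$, restricted to their supports. Let $j$ be in the support of $u-e_i$. If $j\ne i$, then (ii) and Lemma \ref{lem:triangle} give, as above,
\[
[e_i,e_j,\alpha_u-e_i-e_j]\leftrightarrow[x_i,x_j,\alpha'_u-x_i-x_j].
\]
If $j=i$, then Lemma \ref{lem:double} matches $(2,e_i;1,\alpha_u-2e_i)$ with $(2,x;1,\alpha'_u-2x)$, where $x$ is a vertex in $\{x_i,\alpha'_u-x_i\}$. Since $|\alpha'_u|\ge3$, we have $x=x_i$. In both cases, removing one copy of $e_i$ and of $x_i$ gives (ii) for $u-e_i$.

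\medskip\noindent
{\bf Step 3.} For $u=0$, the variety $X(Q^w,e_\infty)$ is a point. By (i), $x_\infty:=\alpha'_0$ lies in $\Sigma(Q')$ and has $p(x_\infty)=0$. So it is a vertex without loops, and
\[
\alpha'=\sum_iv_ix_i+x_\infty.
\]
By \eqref{eq:gram}, $(x_i,x_\infty)=\mu_i-(v,e_i)=w_i$. The vertices $x_i$ and $x_\infty$ have square $-2$ and non-negative mutual pairings, so they are distinct. They exhaust $Q'$, because $\alpha'$ has full support. This identifies $(Q',\alpha')$ with $(Q^w,v+e_\infty)$.
\end{proof}

\section{Application: singularities of moduli spaces on K3 surfaces}

Let $S$ be a projective K3 surface, and let $\sigma$ be a stability condition in Bridgeland's component $\Stab^\dag(S)$. Consider a $\sigma$-polystable object $E=\bigoplus E_i^{\oplus\alpha_i}$, where the $E_i$ are stable and pairwise non-isomorphic, with Mukai vectors $\mathbf v_i$. Its \emph{Ext-graph} $Q_E$ has Gram matrix $(\mathbf v_i,\mathbf v_j)$. Near $E$, the moduli stack of semistable objects and its good moduli space are \'etale locally isomorphic to the quotient stack and the quiver variety of $(Q_E,\alpha)$; see \cite{Da}, and \cite{AS} for earlier results on sheaves. If $E$ lies in the closure of the stable locus, then $(Q_E,\alpha)$ is a pair.

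\begin{Cor}\label{cor:K3}
Assume that $\sum\alpha_i\ge4$ and that $\mathbf v_i^2>0$ for all $i$. Let $E'=\bigoplus (E'_j)^{\oplus\alpha'_j}$ be a polystable object in the closure of the stable locus of another such moduli space, on any projective K3 surface. Then the two reduced moduli spaces have isomorphic completions at $E$ and $E'$ if and only if $(Q_E,\alpha)$ and $(Q_{E'},\alpha')$ are equivalent.
\end{Cor}

\begin{proof}
We argue as in \cite[Proposition 5.1]{BM}. The $E_i$ have the same phase, so the $\mathbf v_i$ are orthogonal to a real class of positive square. The algebraic Mukai lattice has signature $(2,\rho(S))$. Hence the $\mathbf v_i$ lie in a real subspace of signature $(1,\rho(S))$, and
\[
(\mathbf v_i,\mathbf v_j)^2\ge\mathbf v_i^2\,\mathbf v_j^2\ge4.
\]
For $i\ne j$ we have $(\mathbf v_i,\mathbf v_j)=\dim\operatorname{Ext}^1(E_i,E_j)\ge0$. So all entries of the Gram matrix are at least $2$, and every non-zero dimension vector lies in $\Sigma(Q_E)$. Thus $(Q_E,\alpha)$ is $4$-connected, and Theorem \ref{thm:main} applies. The converse follows from the local description.
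\end{proof}

\section{Examples of non-equivalent pairs}\label{sec:examples}

Whitney's twist of graphs \cite{Wh} extends to arbitrary dimension vectors, provided that it is performed at thin vertices. Suppose that $Q$ is the union of two subgraphs $Q_1,Q_2$ that share two thin vertices $a,b$ and nothing else. Let $Q'$ be obtained by regluing $Q_2$ with $a$ and $b$ exchanged.

Consider the automorphism of $\GL(\alpha)$ given by
\[
h_i\mapsto h_ah_b\,(h_i^{T})^{-1}\qquad\text{for }i\in Q_2\setminus\{a,b\},
\]
and by the identity on the other factors. In terms of the vertex spaces, it replaces $V_i$ by $V_i^\vee\otimes V_a\otimes V_b$. It therefore exchanges $T^*\!\operatorname{Hom}(V_a,V_i)$ with $T^*\!\operatorname{Hom}(V_b,V_i)$, and it preserves the symplectic representation attached to every other edge. Hence $X(Q,\alpha)\cong X(Q',\alpha)$.

\begin{Ex}\label{ex:twist}
Take the Dynkin graph $A_3$ with $v=(2,1,2)$ and $w=(n,n,n)$, where $n\ge12$. Then $\mu=(n-3,n+2,n-3)$. All hypotheses of Theorem \ref{thm:framed} hold, except that $v_2=1$. Twist the part containing vertex $3$ at the thin vertices $2$ and $\infty$. The original graph has a vertex of valence $3n$. In the new graph, all valences are at most $2n+1$. So these two pairs are not equivalent, although their quiver varieties are isomorphic.
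\end{Ex}

Similarly, two pairs glued at a single thin vertex give the product of their quiver varieties, whichever thin vertices are used. We do not know whether these two operations account for all isomorphisms between quiver varieties of pairs.

\end{document}
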